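# The pointwise Weyl law for Kato potentials: the first correction and an exact criterion for the sharp remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Kato potential on a closed manifold of any dimension $n\ge2$, we compute the first correction to the pointwise Weyl law, with an error quadratic in the potential. We deduce a necessary and sufficient condition for the sharp remainder $O(\lambda^{n-1})$. For potentials bounded above or below, the condition is $\int_{B(x,r)}|V|\le Cr^{n-1}$. We also show that the spectral cluster bound, which holds for all Kato potentials when $n\le3$, fails when $n\ge5$.

## 1. Introduction

Let $M$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, with distance $d$. Put $W(r)=r^{2-n}$ if $n\ge3$ and $W(r)=\log(2+1/r)$ if $n=2$. A real function $V$ is a *Kato potential* if
$$\lim_{\delta\to0}\sup_x\int_{B(x,\delta)}W(d(x,y))|V(y)|\,dy=0 .$$
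Let $E_j$ and $\varphi_j$ be the eigenvalues and real orthonormal eigenfunctions of $H=-\Delta+V$. Set
$$e(\lambda,x)=\sum_{E_j\le\lambda^2}\varphi_j(x)^2,\qquad \mathcal R(\lambda,x)=e(\lambda,x)-c_n\lambda^n,\qquad c_n=\frac{(4\pi)^{-n/2}}{\Gamma(1+n/2)}.$$
All $O$- and $o$-terms are uniform in $x$. For smooth $V$, the law $\mathcal R=O(\lambda^{n-1})$ is due to Avakumović, Levitan and Hörmander. It is sharp on the sphere.

### Previous results

Frank and Sabin [FS] treated $n=3$. They proved $\mathcal R=o(\lambda^3)$ for all Kato potentials, and $\mathcal R=O(\lambda^2)$ if $\sup_x\int d(x,y)^{-2}|V(y)|\,dy<\infty$. More precisely, they wrote $\mathcal R$ as a series in $V$ plus $O(\lambda^2)$. This gives the cluster bound $e(\lambda+1,x)-e(\lambda,x)=O(\lambda^2)$ for every Kato potential.

In general dimension, the strongest results I know are those of Huang and Zhang. In [HZ1] they proved $\mathcal R=o(\lambda^n)$ for Kato potentials and $\mathcal R=O(\lambda^{n-1})$ for $V\in L^n$. They noted that their proof gives $O(\lambda^{n-2+n/p})$ for $V\in L^p$, $n/2<p<n$. In [HZ2] they proved $\sup_x|\mathcal R|\asymp\lambda^{n-\eta}$ for a singularity $d(\cdot,x_0)^{\eta-2}$, $0<\eta<1$, on flat tori, and asked for an extension to all manifolds.

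Blair, Sire and Sogge [BSS] proved the sharp $L^2\to L^p$ cluster bounds in all dimensions for Kato potentials that also lie in $L^{n/2}$. For the integrated Weyl law, which we do not discuss, see [HS, FS, HWZ].

### New results

With $\nu=n/2-1$, define
$$K(r)=-\frac{(2\pi r)^{2-n}}{8\pi(n-1)}\big(J_\nu Y_\nu+J_{\nu+1}Y_{\nu+1}\big)(r),\qquad
L(\lambda,x)=\lambda^{2n-2}\int_MK(\lambda d(x,y))V(y)\,dy .$$
Up to normalization, $K$ is the RKKY function of solid state physics [Ar]. Since $J_\nu Y_\nu(r)=-(\pi r)^{-1}\cos(2r-\pi\nu)+O(r^{-2})$, the leading terms at infinity cancel, and
$$|K(r)|\lesssim W(r)(1+r)^{-2}.\tag{1}$$
For $\lambda\ge1$ let
$$\beta(\lambda)=\|(\lambda^2-\Delta)^{-1}V\|_\infty,\qquad
\omega(\lambda)=\sup_x\lambda^{n-2}\int_M\frac{W(\lambda d(x,y))}{(1+\lambda d(x,y))^{3/4}}|V(y)|\,dy .$$
Since $\lambda^{n-2}W(\lambda d)\le W(d)$, the function $\omega$ is bounded and tends to $0$ for every Kato potential. Also $\beta\lesssim\omega$, by (2) below.

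**Theorem 1.** *For every Kato potential and all $\lambda\ge1$,*
$$\sup_x|\mathcal R(\lambda,x)+L(\lambda,x)|\le C_{M,V}\big(\lambda^{n-1}+\lambda^n\beta(\lambda)\omega(\lambda)\big).$$

For $0<\eta\le1$, let $\mathcal M_\eta$ be the Morrey class of those $V$ with
$$\int_{B(x,r)}|V|\le Cr^{n-2+\eta}\qquad\text{for all }x\in M,\ r>0 .$$
Its members are Kato potentials.

**Theorem 2.** *Let $V$ be a Kato potential and $0<\eta\le1$. The following are equivalent:*

*(a) $\mathcal R(\lambda,x)=O(\lambda^{n-\eta})$;*

*(b) $L(\lambda,x)=O(\lambda^{n-\eta})$.*

*Both hold if $V\in\mathcal M_\eta$. If $V_+$ or $V_-$ belongs to $\mathcal M_\eta$, in particular if $V$ is bounded above or below, they hold only if $V\in\mathcal M_\eta$.*

For $\eta=1$ this characterizes the sharp pointwise Weyl law, within the whole Kato class, by an explicit linear condition on $V$.

The class $\mathcal M_1$ contains the Frank–Sabin class, $L^n$, and weak $L^n$. It contains $d(\cdot,x_0)^{-1}$, which satisfies neither of the earlier sufficient conditions. It also contains $d(\cdot,\Sigma)^{-1}$ for every closed submanifold $\Sigma$ of codimension at least two. So the sharp law holds for $N\ge2$ particles with Coulomb interaction on a closed three-manifold. That potential is not even in $L^{n/2}$, where $n=3N$, and the results above gave only $o(\lambda^n)$.

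**Corollary 3.** *If $V\in\mathcal M_\eta$, then $\mathcal R=-L+O(\lambda^{n-1}+\lambda^{n-2\eta})$. If $V=g\,d(\cdot,x_0)^{\eta-2}+V_1$ with $0<\eta<1$, $g\in\mathbb R$ and $V_1\in\mathcal M_1$, then*
$$\mathcal R(\lambda,x_0)=-gC_{n,\eta}\lambda^{n-\eta}+O(\lambda^{n-1}+\lambda^{n-2\eta}),$$
*where*
$$C_{n,\eta}=\frac{2^{\eta-2}\,\Gamma(\frac\eta2)^2\,\Gamma(\frac{n+\eta-2}2)}{(4\pi)^{n/2}\,\Gamma(\eta)\,\Gamma(\frac n2)\,\Gamma(1+\frac{n-\eta}2)}>0 .$$

Together with Theorem 2, this answers the question of [HZ2] and identifies the constant.

In dimension three, the Frank–Sabin series captures $\mathcal R$ up to $O(\lambda^{n-1})$, and its increments over unit intervals are $O(\lambda^{n-1})$. Our last result shows that no correction with these two properties exists for general Kato potentials when $n\ge5$.

**Theorem 4.** *Let $n\ge5$. On every $M$ there are a Kato potential $V\ge0$, smooth outside one point, and a sequence $\lambda_l\to\infty$ such that*
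$$\big\|\mathbf 1(|\sqrt H-\lambda_l|\le\tfrac12)\big\|_{L^2\to L^p}\ge c\Big(\frac{\lambda_l}{(\log\lambda_l)^{48}}\Big)^{n(\frac12-\frac1p)},\qquad 2\le p\le\infty .$$
*In particular, $\sup_x\,[e(\lambda_l+1,x)-e(\lambda_l-1,x)]\ge c^2\lambda_l^n(\log\lambda_l)^{-48n}$.*

Thus, without the $L^{n/2}$ hypothesis, the cluster bounds of [BSS] fail for every $p>2$. I do not know whether this happens for $n=4$.

### Standard facts

Let $p_t$ be the heat kernel of $M$ and $q_t(r)=(4\pi t)^{-n/2}e^{-r^2/4t}$. Besides textbook properties of Bessel functions, we use the following.

**(F1)** For $t\le1$,
$$p_t+\sqrt t\,|\nabla p_t|\lesssim t^{-n/2}e^{-cd^2/t},\qquad |p_t-q_t(d)|\lesssim t^{1-n/2}e^{-cd^2/t}+t .$$
For $t\ge1$, $p_t$ and $\nabla p_t$ are bounded. These are the Gaussian bounds and the Minakshisundaram–Pleijel expansion.

**(F2)** For a Kato potential the $\varphi_j$ are continuous, and $e(\lambda,x)\lesssim\lambda^n$ for $\lambda\ge1$ (see [St, HZ1]).

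**(F3)** If $|\Psi^{(k)}(u)|\le C_k(1+u)^{-1-k}$ on $[0,\infty)$ for all $k\ge0$, then $\Psi(-t\Delta)$ is bounded on $L^\infty$, uniformly for $0<t\le1$ (see [So, §4.3] and the kernel estimates in [HZ1, §2]).

**(F4)** For $n\ge5$ and $m\ge1$, the number $r_n(m)$ of $k\in\mathbb Z^n$ with $|k|^2=m$ satisfies $r_n(m)\asymp m^{n/2-1}$ (see [Gr]).

## 2. Estimates at unit frequency

By (1) and (F2), it suffices to prove Theorem 1 for large $\lambda$. In §§2–3 we multiply distances by $\lambda$ and divide $V$ by $\lambda^2$, keeping the same notation. All constants are independent of $\lambda$ and of base points.

Put $h=1/\lambda$ and $S=(1-\Delta)^{-1}$. Then
$$\beta=\|SV\|_\infty,\qquad\omega=\sup_x\int W(d)(1+d)^{-3/4}|V| .$$
A ball of radius $\ell$ has volume $O(\ell^n)$, and for $\ell\ge1$ it is covered by $O(\ell^n)$ unit balls. Integrating (F1) gives
$$0\le S(x,y)\lesssim W(d)e^{-cd},\qquad|\nabla S(x,y)|\lesssim d^{1-n}e^{-cd}.\tag{2}$$

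We write $\langle f,g\rangle=\int fg$, without complex conjugation, and $f_j=\langle f,\varphi_j\rangle$. Define
$$\|f\|_{\mathcal K}=\sup_x\int_{d\le1}W(d)|f|,\qquad[\phi]=\|(1-\Delta)\phi\|_{\mathcal K}.$$
Covering by unit balls gives $\sup_x\int W(d)e^{-cd}|f|\lesssim_c\|f\|_{\mathcal K}$. Hence $\|\phi\|_\infty\lesssim[\phi]$. Also $\|f\|_{\mathcal K}\lesssim\|f\|_\infty$ and $\|V\phi\|_{\mathcal K}\lesssim\omega\|\phi\|_\infty$. If $\|f\|_{\mathcal K}<\infty$, then $\langle|f|,S|f|\rangle<\infty$, so $Sf\in H^1$.

Schur's test for $|V|^{1/2}S|V|^{1/2}$, with test function $|V|^{1/2}$, gives $\int|V||f|^2\lesssim\omega\|f\|_{H^1}^2$. For large $\lambda$ we therefore have
$$\tfrac34(1-\Delta)\le H+1\le\tfrac54(1-\Delta),\qquad[(H+1)^{-1}f]\lesssim\|f\|_{\mathcal K}.\tag{3}$$
The second bound comes from the Neumann series $(H+1)^{-1}=S\sum_k(-VS)^k$. In particular $E_j\ge-1/4$.

Let $\Pi=\mathbf 1(H\le4)$, and let $\sum'$ denote summation over $E_j\le4$. By (3) and (F2),
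$$[\phi]\lesssim\|(H+1)\phi\|_\infty\lesssim\|\phi\|_2\qquad\text{if }\phi=\Pi\phi.\tag{4}$$

The first two parts of the next lemma retain the cancellation in $V$. They use the device of writing a potential as a divergence, as in [MV].

**Lemma 5.**

*(i) Let $r=d(x,\cdot)$ and $\ell\ge1$. If $|f|+|\nabla f|\lesssim(\ell+r)^{-(n-1)/2}$, then $\|Vf\|^2_{H^{-1}}\lesssim\beta\omega\,\ell^{-1/4}$.*

*(ii) If $(1-\Delta)U$ is a measure of total variation $m$, then $|\langle VU,\phi\rangle|\lesssim m\beta[\phi]$.*

*(iii) For $|z|<3$, the operator $R_z=(H-z)^{-1}(1-\Pi)$ satisfies*
$$\|R_zf\|_{H^1}\lesssim\|f\|_{H^{-1}},\qquad[R_zf]\lesssim\|f\|_{\mathcal K}+\|f\|_{H^{-1}},$$
*and it is holomorphic in $z$ in these norms.*

*Proof.* Let $v=SV\in H^1\cap L^\infty$, so that $V=v-\Delta v$ and $|v|\le\beta$.

(i) The weight $p=(\ell+r)^{-(n-1)/2}$ satisfies $|\nabla p|\lesssim p$ and, by (2), $S(p^2)\lesssim p^2$. Test the equation for $v$ against $vp^2$ and absorb the cross term. This gives
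$$\int p^2(|\nabla v|^2+v^2)\lesssim\beta\int(|V|+|v|)p^2\lesssim\beta\int|V|p^2\lesssim\beta\omega\,\ell^{-1/4}.$$
The last step uses $p^2\lesssim\ell^{-1/4}W(r)(1+r)^{-3/4}$. Now apply Cauchy–Schwarz to
$$\langle Vf,\psi\rangle=\int\big(vf\psi+\nabla v\cdot\nabla(f\psi)\big).$$

(ii) Both $v$ and $\phi$ lie in $H^1\cap L^\infty$ and have integrable Laplacians. The product rule gives
$$(1-\Delta)(v\phi)=V\phi+v\Delta\phi-2\operatorname{div}(v\nabla\phi),$$
and hence
$$S(V\phi)=v\phi-S(v\Delta\phi)+2S\operatorname{div}(v\nabla\phi).$$
The first two terms are $O(\beta[\phi])$. In the third, write $\nabla\phi=\nabla S(1-\Delta)\phi$ and use (2). The composition of two kernels $d^{1-n}e^{-cd}$ is $O(W(d)e^{-cd/2})$, so this term is also $O(\beta[\phi])$.

The function $S(V\phi)$ is continuous, because $V$ is a Kato potential and $\phi$ is bounded. So the bound holds at every point. Integrating it against the measure $(1-\Delta)U$ proves (ii).

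(iii) The first bound follows from (3). For the second, write
$$R_z=\sum_{k=1}^n(z+1)^{k-1}(H+1)^{-k}+F_z(H),\qquad|F_z(t)|\lesssim(1+t)^{-n-1},$$
where $F_z$ is holomorphic in $z$. The sum is controlled by (3). By (3), Cauchy–Schwarz and (F2),
$$[F_z(H)f]\lesssim\|(H+1)F_z(H)f\|_\infty\lesssim\Big(\sum_j\frac{|f_j|^2}{1+E_j}\Big)^{1/2}\lesssim\|f\|_{H^{-1}}.\qquad\square$$

## 3. Proof of Theorem 1

Fix $x$, and put $r=d(x,\cdot)$ and $\varepsilon=h+\beta\omega$. In the rescaled variables we must show
$$\sum_{E_j\le1}\varphi_j(x)^2=c_n-\int K(r)V+O(\varepsilon).\tag{5}$$
Like Avakumović and [FS], we use a parametrix for the resolvent. We study
$$m(z)=\sum\nolimits'\frac{\varphi_j(x)^2}{E_j-z}\qquad\text{on}\qquad\mathcal C=\{e^{i\theta}:\varepsilon\le\theta\le2\pi-\varepsilon\}.$$
On $\mathcal C$ put $\kappa=\operatorname{Im}\sqrt z=\sin(\theta/2)$. Then
$$\kappa\gtrsim\varepsilon\ge h,\qquad |E_j-z|\gtrsim|E_j-1|+\kappa\quad\text{for }E_j\le4 .$$
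The symbol $\mathrm{Hol}$ denotes any function that is holomorphic and $O(1)$ in $|z|<2$.

### Step 1. The parametrix

For $z=k^2$ with $\operatorname{Im}k>0$, the Euclidean resolvent kernel is
$$G_z(r)=\tfrac i4\,(k/2\pi r)^\nu H^{(1)}_\nu(kr).$$
The Bessel series give a decomposition
$$G_z=N_z+\gamma(z)\Omega_z .$$
Here $\Omega_z$ is the regular radial solution of $(-\Delta-z)\Omega_z=0$ with $\Omega_z(0)=1$. The function $N_z$ is a radial fundamental solution. Both are entire in $z$, and $|N_z|\lesssim W(r)$, $|N_z'|\lesssim r^{1-n}$ for $r\le1$, $|z|\le3$. The coefficient is
$$\gamma(z)=\tfrac n2c_n\cdot\begin{cases}i\pi k^{n-2},&n\text{ odd},\\-z^\nu\log(-z),&n\text{ even}.\end{cases}$$

We record two identities:
$$\frac1\pi\int_0^1\operatorname{Im}\gamma(s+i0)\,ds=c_n,\qquad\frac1\pi\int_0^1\operatorname{Im}\big(G_{s+i0}(r)^2\big)\,ds=K(r).\tag{6}$$
The first is immediate. The second follows from $\operatorname{Im}(G_{k^2+i0}^2)=-\frac18(k/2\pi r)^{2\nu}(J_\nu Y_\nu)(kr)$ and
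$$\frac d{dt}\Big(t^{2\nu+2}(J_\nu Y_\nu+J_{\nu+1}Y_{\nu+1})\Big)=2(n-1)\,t^{2\nu+1}J_\nu Y_\nu .$$

Fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Write $\chi_\ell=\chi(r/\ell)$. Define the radial functions
$$A=\chi_1N_z,\qquad B=G_z-A,\qquad u=(-\Delta_{\mathbb R^n}-z)\big((1-\chi_1)N_z\big).$$
Both $A$ and $u$ are entire in $z$ and supported in $r\le1$. Both $B$ and $u$ are smooth. On $\mathbb R^n$,
$$(-\Delta-z)A=\delta-u,\qquad(-\Delta-z)B=u .$$
Testing the first equation against $\Omega_z$ gives $\int u\,\Omega_z=1$. Hence
$$\int_{\mathbb R^n}Bu=\gamma(z)+\mathrm{Hol}.\tag{7}$$
For $|z|=1$, the Hankel asymptotics give
$$|B|+|B'|\lesssim(1+r)^{-(n-1)/2}e^{-\kappa r}.\tag{8}$$

We now regard these as functions of $r=d(x,\cdot)$ on $M$. Let $\ell_*\asymp1/h$ be half the injectivity radius. For $r\le\ell_*$, the volume density in normal coordinates is $1+O(h^2r^2)$, and radial functions satisfy
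$$\Delta f=f''+\tfrac{n-1}rf'+bf',\qquad|b|\lesssim h^2r .$$
Put $T=\chi_{\ell_*}B$. Then
$$(H-z)A=\delta_x-u-w,\qquad(H-z)T=u-\rho,\tag{9}$$
where
$$w=bA'-VA,\qquad\rho=\rho_0-VT,\qquad|\rho_0|\lesssim h^2r(1+r)^{-(n-1)/2}e^{-\kappa r}\mathbf 1_{r\le\ell_*}.$$
The terms in $\rho_0$ that contain derivatives of the cutoff obey this bound because $h\asymp h^2r$ on their support.

The function $w$ is entire in $z$ with values in $L^1$, and $\|w\|_1\lesssim1$ for $|z|\le3$. On $\mathcal C$, direct integration gives
$$\|\rho_0\|_\infty\lesssim h,\qquad\|\rho_0\|_2^2\lesssim h^4\kappa^{-3}\lesssim h,\qquad\int|\rho_0T|\lesssim h^2\kappa^{-2}.\tag{10}$$
Together with Lemma 5(i) and (ii), this yields
$$\|\rho\|_{H^{-1}}^2\lesssim\varepsilon,\qquad\|\rho\|_{\mathcal K}\lesssim h+\omega,\qquad|\langle w,\phi\rangle|\lesssim(h^2+\beta)[\phi].\tag{11}$$

### Step 2. Completing the square

Pairing (9) with $\varphi_j$ gives
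$$\varphi_j(x)=(u+w)_j+(E_j-z)A_j,\qquad u_j=\rho_j+(E_j-z)T_j .$$
The first pairing is justified by Fubini's theorem and the pointwise identity $\varphi_j=S((E_j+1-V)\varphi_j)$.

Put $\sigma=\rho+w$. Using the two identities in turn, and (F2) to bound the holomorphic part, we get
$$m(z)=\mathrm{Hol}+\sum\nolimits'\frac{(u+w)_j^2}{E_j-z}=\mathrm{Hol}+\langle\Pi T,u+\rho+2w\rangle+Q(z),$$
where
$$Q(z)=\sum\nolimits'\frac{\sigma_j^2}{E_j-z}.$$

Next we remove $\Pi$. Since $(1-\Pi)T=R_z(u-\rho)$ and $R_z$ is symmetric for the bilinear pairing,
$$\langle(1-\Pi)T,u+\rho+2w\rangle=\langle R_zu,u+2w\rangle-\langle R_z\rho,\rho+2w\rangle .$$
By Lemma 5(iii), the first term on the right is $\mathrm{Hol}$. By that lemma and (11), the second is
$$\lesssim\varepsilon+(h^2+\beta)(h+\omega+\varepsilon^{1/2})\lesssim\varepsilon,$$
because $\beta^2\lesssim\beta\omega\le\varepsilon$.

Finally, (7) gives $\langle T,u\rangle=\gamma+\mathrm{Hol}+O(h^2)$. Also $\langle T,bA'\rangle=O(h^2)$, and (10) bounds $\langle T,\rho_0\rangle$. We obtain, on $\mathcal C$,
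$$m(z)=\mathrm{Hol}+\gamma(z)-\int V\,(T^2+2AT)+Q(z)+O(\varepsilon+h^2\kappa^{-2}).\tag{12}$$
Here $T^2+2AT=\chi_{\ell_*}^2G_z^2-A^2$. By (8), this function is $O(W(r)(1+r)^{-1})$ for all $|z|=1$, $z\ne1$.

### Step 3. The quadratic term

By (3), (4) and (11), we have $\sum'|\sigma_j|^2\lesssim\varepsilon$. Thus $|Q|\lesssim\varepsilon/\kappa\lesssim1$, and (12) gives
$$|m(z)|\lesssim1\qquad\text{on }\mathcal C.\tag{13}$$
This holds at every base point. Taking imaginary parts at $z=e^{is}$ gives
$$\sup_y\sum_{|E_j-1|\le s}\varphi_j(y)^2\lesssim s,\qquad\varepsilon\le s\le1.\tag{14}$$

We use (14) to improve the bound on $Q$. Let $D=\Pi(|H-1|+\kappa)^{-1/2}$. Then
$$|Q|\lesssim\sup_{\|f\|_2=1}|\langle\sigma,Df\rangle|^2 .$$
For $\|f\|_2=1$, (3) gives $\|Df\|_{H^1}^2\lesssim\kappa^{-1}$. By the first inequality of (4) and a dyadic summation of (14),
$$[Df]^2\lesssim\sup_y\sum\nolimits'\frac{\varphi_j(y)^2}{|E_j-1|+\kappa}\lesssim\log\frac2\kappa .$$

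For $\ell\ge1$, split
$$\sigma=\rho_0+bA'-V(A+\chi_\ell T)-V(1-\chi_\ell)T .$$
The measure $(1-\Delta)(A+\chi_\ell T)$ has total variation $O(\ell^n)$. Apply (10) to the first term, $\|bA'\|_1\lesssim h^2$ to the second, Lemma 5(ii) to the third, and Lemma 5(i) to the fourth. The result is
$$|Q|\lesssim h^4\kappa^{-4}+(h^4+\beta^2\ell^{2n})\log\frac2\kappa+\beta\omega\,\ell^{-1/4}\kappa^{-1}.$$
With $\ell=\kappa^{-1/(4n)}$, this gives $|Q|\lesssim h^4\kappa^{-4}+\varepsilon\kappa^{-1+1/(16n)}$. Since $\varepsilon\ge h$,
$$\int_{\mathcal C}\big(|Q|+h^2\kappa^{-2}\big)\,|dz|\lesssim\varepsilon.\tag{15}$$

### Step 4. Inversion

We use Pleijel's argument [Pl]. Let $\zeta=e^{i\varepsilon}$. For $t>-1$ put $\alpha=\arg(\zeta-t)\in(0,\pi)$. Then
$$-\frac1{2\pi i}\int_{\mathcal C}\frac{dz}{t-z}=1-\frac\alpha\pi=\mathbf 1_{t\le1}-\frac{\sin\alpha\cos\alpha}\pi+O(\sin^2\alpha).$$
The last equality holds because $\alpha\le3\pi/4$ for $t\le1$, and $\alpha\ge\pi/2$ for $t>1$. Moreover,
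$$\frac{\operatorname{Im}\zeta}{t-\zeta}=-\sin\alpha\cos\alpha+i\sin^2\alpha .$$
Put $t=E_j$ and sum with the weights $\varphi_j(x)^2$. This gives
$$\sum_{E_j\le1}\varphi_j(x)^2=-\frac1{2\pi i}\int_{\mathcal C}m(z)\,dz+O(\varepsilon|m(\zeta)|).$$
The error is $O(\varepsilon)$ by (13).

Insert (12). By (15), its last two terms contribute $O(\varepsilon)$. Its first three terms are bounded on the unit circle, so we may complete $\mathcal C$ to the full circle at a cost $O(\varepsilon)$. Then $\mathrm{Hol}$ and $A^2$ integrate to zero.

For $F=\gamma$ or $F=G_z(r)^2$, collapse the circle onto the cut $[0,1]$. The singularity at $0$ is at most $O(\log^2|z|)$, so
$$-\frac1{2\pi i}\oint F\,dz=\frac1\pi\int_0^1\operatorname{Im}F(s+i0)\,ds .$$
By (6), the left side of (5) therefore equals $c_n-\int\chi_{\ell_*}^2K(r)V+O(\varepsilon)$. By (1), removing the cutoff costs $O(\omega h^{5/4})$. This proves (5), and undoing the scaling proves Theorem 1. $\square$

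## 4. Proofs of Theorem 2 and Corollary 3

We return to the original metric. The main point is that an average of $L$ controls $\beta$. Define
$$\mathcal AF(\lambda)=\int_0^\infty2\mu e^{-\mu^2}F(\mu\lambda)\,d\mu,\qquad L^*(\lambda)=\sup_x|L(\lambda,x)| .$$
By (1), $L^*(\lambda)\lesssim1$ for $\lambda\le1$.

**Lemma 6.** *For $\lambda\ge1$, we have $\beta(\lambda)\lesssim\lambda^{-2}+\lambda^{-n}\mathcal AL^*(\lambda)$.*

*Proof.* For $r>0$ and $\operatorname{Re}z<0$, we have $G_z(r)=\int_0^\infty e^{zt}q_t(r)\,dt$. So $G_z^2$ is the Laplace transform of $\int_0^tq_sq_{t-s}\,ds$. Invert the transform at $t=1$ and fold the contour onto $[0,\infty)$. This is allowed because $G_z(r)^2$ grows at most polynomially in $z$. We get
$$\int_0^1q_s(r)q_{1-s}(r)\,ds=\frac1\pi\int_0^\infty e^{-s}\operatorname{Im}\big(G_{s+i0}(r)^2\big)\,ds .$$
By (6) and scaling, $\frac1\pi\int_0^{\mu^2}\operatorname{Im}(G_{s+i0}^2)\,ds=\mu^{2n-2}K(\mu r)$. Also $q_sq_{1-s}=(4\pi)^{-n/2}q_{s(1-s)}$. Integration by parts gives
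$$\int_0^\infty2\mu e^{-\mu^2}\mu^{2n-2}K(\mu r)\,d\mu=(4\pi)^{-n/2}\int_0^1q_{s(1-s)}(r)\,ds.\tag{16}$$

Put $t=\lambda^{-2}$ and $\Phi(u)=\int_0^1e^{-s(1-s)u}\,ds$. By (F1),
$$\int_0^1|p_{ts(1-s)}-q_{ts(1-s)}(d)|\,ds\lesssim1+\int_0^1\tau^{-n/2}e^{-cd^2/\tau}\,d\tau\lesssim W(d).$$
Since $V$ is a Kato potential, (16) implies
$$\mathcal AL(\lambda,\cdot)=(4\pi)^{-n/2}\lambda^{n-2}\big(\Phi(-t\Delta)V+O(1)\big).$$

The function $\Phi$ is smooth and positive on $[0,\infty)$. By Watson's lemma it has an expansion $2/u+4/u^2+\cdots$ at infinity, which may be differentiated termwise. Hence, if $\Psi(u)=((1+u)\Phi(u))^{-1}$, then (F3) applies to $\Psi-\frac12$. The lemma now follows from
$$(\lambda^2-\Delta)^{-1}V=\lambda^{-2}\,\Psi(-t\Delta)\,\Phi(-t\Delta)V.\qquad\square$$

### Proof of Theorem 2

Assume (b). Lemma 6 gives $\beta\lesssim\lambda^{-\eta}$, and Theorem 1 gives (a).

Assume (a). By Theorem 1, $L^*\lesssim\lambda^{n-\eta}+\lambda^n\beta\omega$ for $\lambda\ge1$. The resolvent identity and $\|(a-\Delta)^{-1}\|_{L^\infty\to L^\infty}=1/a$ give
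$$\beta(\mu\lambda)\le(2+\mu^{-2})\beta(\lambda).$$
So Lemma 6 yields
$$\beta(\lambda)\lesssim\lambda^{-\eta}+\beta(\lambda)\int_{1/\lambda}^\infty\mu^{n+1}(2+\mu^{-2})e^{-\mu^2}\omega(\mu\lambda)\,d\mu .$$
The integral tends to $0$ by dominated convergence. Thus $\beta\lesssim\lambda^{-\eta}$, and Theorem 1 gives (b).

If $U\in\mathcal M_\eta$ and $a>\eta$, summation over dyadic shells gives
$$\sup_x\lambda^{n-2}\int W(\lambda d)(1+\lambda d)^{-a}|U|\lesssim\lambda^{-\eta}\sum_{k\in\mathbb Z}\frac{W(2^k)\,2^{k(n-2+\eta)}}{(1+2^k)^a}\lesssim\lambda^{-\eta}.\tag{17}$$
With $a=2$ and (1), this shows that $V\in\mathcal M_\eta$ implies (b). With (2), it shows that $\|(\lambda^2-\Delta)^{-1}U\|_\infty\lesssim\lambda^{-\eta}$.

Finally, suppose that (a) holds and that one of $V_\pm$ lies in $\mathcal M_\eta$. We have shown that $\beta\lesssim\lambda^{-\eta}$. Since $|V|=2V_\pm\mp V$, it follows that
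$$\|(\lambda^2-\Delta)^{-1}|V|\,\|_\infty\lesssim\lambda^{-\eta}.$$
By (F1), the kernel of $(\lambda^2-\Delta)^{-1}$ is $\gtrsim\lambda^{n-2}$ for $d\le1/\lambda$ and large $\lambda$. Therefore $\int_{B(x,1/\lambda)}|V|\lesssim\lambda^{2-n-\eta}$, so $V\in\mathcal M_\eta$. $\square$

### Proof of Corollary 3

Let $\eta'=\min(\eta,\frac12)$. Since $\mathcal M_\eta\subset\mathcal M_{\eta'}$, (17) gives $\beta\lesssim\omega\lesssim\lambda^{-\eta'}$. Theorem 1 then gives the first assertion.

For the second, use normal coordinates at $x_0$. By (1) and (17), the following each contribute $O(\lambda^{n-1})$ to $L(\lambda,x_0)$: the potential $V_1$, the $O(d^2)$ error in the volume density, and the region outside the chart. The Euclidean tail outside a fixed ball contributes $O(\lambda^{n-2})$. Hence
$$L(\lambda,x_0)=gI\lambda^{n-\eta}+O(\lambda^{n-1}),\qquad I=\int_{\mathbb R^n}K(|y|)|y|^{\eta-2}\,dy .$$
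The integral converges absolutely by (1). Integrating (16) against $|y|^{\eta-2}$ gives
$$\Gamma\big(1+\tfrac{n-\eta}2\big)\,I=(4\pi)^{-n/2}\,\frac{\Gamma(\frac{n+\eta-2}2)}{\Gamma(\frac n2)}\int_0^1\big(4s(1-s)\big)^{\eta/2-1}\,ds .$$
Thus $I=C_{n,\eta}$. $\square$

## 5. Proof of Theorem 4

We construct a strongly localized quasimode with a sparse lattice of weak bumps. As in the examples of von Neumann–Wigner and Ionescu–Jerison [IJ], we choose the solution first and read off the potential. Lattice points on spheres are used in a related way in counterexamples to weighted restriction estimates [LR].

Apart from the cutoff $\chi$, the notation of this section is independent of §§2–4. Let $\mu$ be a large integer, and put
$$\delta=\mu^{-1/10},\qquad E=\mu^2+\delta,\qquad R_1=\mu^{6/5},\qquad R_2=\mu^{7/5}.$$
All constants are independent of $\mu$. Steps 1–3 take place in $\mathbb R^n$.

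### Step 1. A slowly varying envelope

Choose a real even $\theta$ whose Fourier transform is a compactly supported Gevrey-$\frac32$ function equal to $1$ near the closed unit ball. Then $|\theta|+|\nabla\theta|\lesssim e^{-c|x|^{2/3}}$. Let $\theta_0$ be a dilate of $\theta$ with Fourier support in $|\xi|\le\frac12$, and define
$$a(x)=\big(e^{-|\cdot|^{1/2}}*\theta_0^2\big)(x/R_1).$$
Since $|\cdot|^{1/2}$ is subadditive, $a(x)\asymp e^{-|x/R_1|^{1/2}}$. The Fourier support of $a$ lies in $|\xi|\le1/R_1$.

Let $X$ be the Banach space of continuous $f$ with Fourier support in this ball and finite norm $\sup|f|/a$. For $f\in X$ we have $\partial_if=f*\partial_i\big(R_1^{-n}\theta(\cdot/R_1)\big)$. Therefore
$$\|\partial_i\|_{X\to X}\lesssim1/R_1 .$$

For $k\in\mathbb Z^n$ we have $|E-|k|^2|\ge\delta$. If $|k|>2\mu$, we also have $|E-|k|^2|\gtrsim|k|^2$. Hence
$$\frac{\|2ik\cdot\nabla+\Delta\|_{X\to X}}{|E-|k|^2|}\lesssim\frac{\mu}{R_1\delta}=\mu^{-1/10}.$$
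A Neumann series thus defines $a_k=(E-|k|^2+2ik\cdot\nabla+\Delta)^{-1}a\in X$. It satisfies $a_{-k}=\overline{a_k}$ and, uniformly in $k$ and $x$,
$$a_k(x)=\frac{a(x)}{E-|k|^2}\big(1+O(\mu^{-1/10})\big).\tag{18}$$

### Step 2. An exact decaying solution

Fix a smooth even $\zeta\ge0$, supported in $|x|\le\frac12$, with $\int\zeta=(2\pi)^n$. Let
$$F(x)=\sum_{p\in2\pi\mathbb Z^n}\mu^n\zeta(\mu(x-p))=\sum_{k\in\mathbb Z^n}F_ke^{ik\cdot x}.$$
Then $|F_k|\lesssim_N(1+|k|/\mu)^{-N}$ for all $N$, and $F_k\ge\cos\frac12$ when $|k|=\mu$. Define
$$\psi=\sum_kF_ke^{ik\cdot x}a_k .$$
This function is real and smooth, and it satisfies
$$(\Delta+E)\psi=aF,\qquad|\partial^\alpha\psi|\lesssim\mu^Ca\quad\text{for }|\alpha|\le2 .$$

Let $Z$ be the set of points within $1/(2\mu)$ of $2\pi\mathbb Z^n$. It contains $\operatorname{supp}F$. For $x\in Z$ and $|k|=\mu$, we have $\cos(k\cdot x)\ge\cos\frac12$. By (18) and (F4), the terms with $|k|=\mu$ contribute at least $c\mu^{n-2}/\delta$ to $\psi/a$ on $Z$. The remaining terms contribute, in absolute value, at most
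$$C\sum_{m\ge0,\ m\ne\mu^2}\frac{(1+m)^{n/2-1}(1+m/\mu^2)^{-n}}{|m-\mu^2|}\lesssim\mu^{n-2}\log\mu .$$
For large $\mu$, therefore,
$$\psi\gtrsim\delta^{-1}\mu^{n-2}a\qquad\text{on }Z.\tag{19}$$

Set $U=aF/\psi$ on $Z$ and $U=0$ elsewhere. Then $U$ is smooth, and
$$(-\Delta+U)\psi=E\psi,\qquad0\le U\lesssim\delta\mu^2\,\mathbf 1_Z .$$

### Step 3. Truncation

Let $\psi_1=\chi(|x|/R_2)\psi$ and $U_1=\chi(|x|/2R_2)U$. Then $U_1=U$ on $\operatorname{supp}\psi_1$. Applying (19) near the origin gives $\|\psi_1\|_2\gtrsim1$. Since $(R_2/R_1)^{1/2}=\mu^{1/10}$,
$$\|(-\Delta+U_1-E)\psi_1\|_2\lesssim\mu^Ce^{-c\mu^{1/10}}.\tag{20}$$

To estimate the Kato norm, treat the bump nearest to $x$ separately and sum over the others. This gives
$$\sup_x\int\frac{U_1(y)}{|x-y|^{n-2}}\,dy\lesssim\delta\mu^2\big(\mu^{-2}+\mu^{-n}R_2^2\big)=\delta\big(1+\mu^{24/5-n}\big)\lesssim\mu^{-1/10}.\tag{21}$$
The last inequality uses $n\ge5$.

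### Step 4. Transfer to $M$

Put $s=\exp(-\mu^{1/20})$ and $\lambda=\sqrt E/s$, so that $\log\lambda\asymp\mu^{1/20}$. In normal coordinates $y$ at any point of $M$, let
$$V_\mu(y)=s^{-2}U_1(y/s),\qquad f_\mu(y)=\psi_1(y/s).$$
Both are supported in a ball $B_\mu$ of radius
$$2sR_2\asymp\lambda^{-1}(\log\lambda)^{48}.$$
The bound (21) is scale invariant, so $\sup_x\int_M d(x,y)^{2-n}V_\mu(y)\,dy\lesssim\mu^{-1/10}$.

In the variable $x=y/s$, the operator $s^2\Delta_M$ differs on this ball from the Euclidean Laplacian by a second order operator with coefficients $O(s^2R_2^2)$. With (20), this gives
$$\|(-\Delta_M+V_\mu-\lambda^2)f_\mu\|_2\lesssim\mu^C\big(1+s^{-2}e^{-c\mu^{1/10}}\big)\|f_\mu\|_2=o(\lambda)\|f_\mu\|_2.\tag{22}$$

Choose disjoint closed balls in $M$ that shrink to a point. Carry out the construction at the centre of the $l$-th ball, with $\mu_l\ge2^l$ so large that $B_{\mu_l}$ fits inside it. Let $V=\sum_lV_{\mu_l}$. Each summand is bounded and their Kato norms are summable, so $V$ is a Kato potential. It is nonnegative and smooth away from the limit point. On $\operatorname{supp}f_{\mu_l}$ it equals $V_{\mu_l}$.

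Write $f=f_{\mu_l}$ and $P=\mathbf 1(|\sqrt H-\lambda_l|\le\frac12)$. Outside this spectral window, $|E_j-\lambda_l^2|\ge\lambda_l/2$. So (22) gives $\|Pf\|_2^2\ge\frac12\|f\|_2^2$ for large $l$. By Hölder's inequality,
$$\tfrac12\|f\|_2^2\le\|Pf\|_p\|f\|_{p'}\le\|P\|_{L^2\to L^p}\,|B_{\mu_l}|^{\frac12-\frac1p}\,\|f\|_2^2 .$$
This is the claimed lower bound. The last assertion of the theorem follows from $\|P\|_{L^2\to L^\infty}^2=\sup_xP(x,x)$. $\square$
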